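\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\pp}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\MM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Ga}{\Gamma}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\mult}{mult}
\numberwithin{equation}{section}

\title{On the sectional genus of irregular surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove a sharp inequality between the irregularity $q$ of a smooth complex
projective variety and the degree, the canonical degree and the Seshadri
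constants of a nef and big divisor $L$.

We apply it to Fujita's conjecture that the sectional genus satisfies
$g(L)\ge q$. For surfaces the conjecture reduces to the case $L^2=1$, and in
that case we prove $g(L)\ge 3q/4$, with no assumption on the surface or on the
sections of $L$. We also show that a minimal surface of general type with
$q\ge 3$ and no irrational pencil of genus $>q/4$ has
$K^2\ge \frac{33}{16}(q-\frac{24}{11})^2$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

By the Lefschetz theorem, a smooth ample curve on a surface has genus at least
the irregularity of the surface. The genus depends only on the numerical class
of the curve, so one may ask whether the inequality survives when the class
contains no curve at all. The {\em sectional genus} $g(L)$ of a nef and big
divisor $L$ on a smooth $n$-dimensional variety $X$ is defined by
$$2g(L)-2=(K_X+(n-1)L)L^{n-1},$$
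and a conjecture going back to Fujita (\cite[p.~111]{Fj}, cf. \cite{Fk2})
predicts that $g(L)\ge q(X)$.

For surfaces, Fukuma \cite{Fk1} proved the conjecture when the Kodaira dimension
is at most $1$ and when $h^0(L)>0$. In \cite{Fk3} he proved it for threefolds
with $h^0(L)\ge2$. On an irregular surface of general type with $h^0(L)=0$ there
is no curve to restrict the $1$-forms to. One can still apply the index theorem
together with the inequalities $K^2\ge 2p_g\ge 4q-8$ for the minimal model
(\cite{Db}), but for $L^2=1$ this gives only $g(L)\ge \sqrt{q-2}+\frac32$. The
case $L^2=1$ is the decisive one, since blowing up a very general point lowers
the degree by one and changes neither $g(L)$ nor $q$.

Our main result is that $g(L)\ge\frac34q$ when $L^2=1$, and hence for every nef
and big divisor on every surface (Theorem \ref{thm:genus}). This falls short of
the conjecture, whose coefficient is $1$. We know of no bound in the literature
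that is linear in $q$ and covers this case.

The bound comes from an inequality valid in all dimensions. If $\eps$ is the
Seshadri constant of $L$ at any point of $X$, then (Theorem \ref{thm:main})
$$\eps\, K_XL^{n-1}+(n+1)L^n\ \ge\ \frac{n+1}{n}\,\eps^n\, q(X).$$
Equality holds for curves, for projective spaces and for certain abelian
surfaces. Taking $L=K_S$, we find that a minimal surface $S$ of general type
with $q\ge3$ and no irrational pencil of genus $>q/4$ satisfies
$K_S^2\ge\frac{33}{16}(q-\frac{24}{11})^2$ (Theorem \ref{thm:K2}). The product
of two curves of genus $q/2$ has $K^2=2(q-2)^2$, so for large $q$ a surface with
$K^2$ close to that value must itself have a pencil of large genus.

For the proof we let a point move along a curve of $X$, and we twist $K_X+kL$ by
a numerically trivial line bundle that moves with the point. We then compare the
degree of the bundle of global sections with the degree of the bundle of jets at
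the point. The twist lowers the first quadratically and the second linearly, and
the irregularity appears in both terms. The ingredients are familiar from
diophantine geometry. Twisted classes of this kind were used by Mumford
\cite{Mu} and Vojta \cite{Vo} on the square of a curve, and comparing degrees
through an evaluation map is the principle of Bost's slope method \cite{Bo}.

Section 2 contains the facts we need on Seshadri constants and the construction
of the twisting class. The general inequality is proved in \S 3. It is applied
to the sectional genus in \S 4 and to $K^2$ in \S 5.
\smallskip

\noindent{\bf Notation and conventions:} We work over the complex numbers. The
letter $X$ denotes a smooth projective variety of dimension $n$, the letter $S$
a smooth projective surface, and $q$ the irregularity. An {\em irrational pencil
of genus $b>0$} is a morphism with connected fibres onto a smooth curve of genus
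$b$. A point is {\em very general} if it lies outside a suitable countable union
of proper closed subsets. A class on a factor of a product and its pull-back to
the product are denoted by the same symbol.

\section{Auxiliary results}

\subsection{Seshadri constants}
The results of this subsection are known. Let $L$ be a nef divisor on $X$ and
let $\mu\colon X'\to X$ be the blow-up of a point $x$, with exceptional divisor
$E$. The Seshadri constant of $L$ at $x$ is
$$\eps(L;x)=\max\{t\ge0 : \mu^*L-tE \text{ is nef}\}
=\inf_{C\ni x}\frac{LC}{\mult_xC},$$
where $C$ runs over the irreducible curves through $x$ (\cite[\S 5.1]{La}). It
depends only on the numerical class of $L$, and $\eps(L;x)^n\le L^n$.

\begin{lem}[Demailly \cite{Dm}]\label{lem:jets}
Let $L$ be nef and big and let $j\ge0$. If $\eps(L;x)>j+n$, then the sections of
$K_X+L$ generate the $j$-jets at $x$.
\end{lem}
\begin{proof}
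The divisor $D=\mu^*L-(j+n)E$ is a convex combination, with positive
coefficients, of $\mu^*L$ and a nef class. So it is nef and big. Since
$K_{X'}+D=\mu^*(K_X+L)-(j+1)E$, Kawamata--Viehweg vanishing gives
$H^1(X,\OO_X(K_X+L)\otimes\mathfrak m_x^{j+1})=0$.
\end{proof}

Now let $x$ be a very general point of a surface $S$ and let $C$ be an
irreducible curve of multiplicity $m\ge1$ at $x$. The Hilbert scheme of $S$ has
countably many components. Hence $(C,x)$ belongs to an irreducible
two-dimensional family of pairs $(C_t,x_t)$ such that $C_t$ is reduced and
irreducible, $\mult_{x_t}C_t\ge m$, and the points $x_t$ are dense in $S$. In
particular $C^2\ge0$. If $m\ge2$, the curves $C_t$ themselves depend on two
parameters, because each has finitely many singular points. The following
statement refines an inequality of Ein and Lazarsfeld \cite{EL}.

\begin{prop}[\cite{KSS}, Theorem A; \cite{Ba}]\label{prop:moving}
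In the above situation assume $m\ge2$, and let $\gamma$ be the gonality of the
normalization of a general $C_t$. Then $C^2\ge m(m-1)+\gamma$.
\end{prop}

The next corollary is stated in \cite{EL} for ample divisors. We need it for nef
and big ones, and the proof is the same.

\begin{cor}\label{cor:EL}
Let $L$ be a nef and big integral divisor on $S$. Then $\eps(L;x)\ge1$ for
$x\in S$ very general.
\end{cor}
\begin{proof}
Otherwise there is an irreducible curve $C$ of multiplicity $m\ge1$ at $x$ with
$LC\le m-1$. If $m=1$, then $LC=0$ and $C^2\ge0$, against the index theorem. If
$m\ge2$, the index theorem and Proposition \ref{prop:moving} give the
contradiction $(m-1)^2\ge(LC)^2\ge L^2C^2>m(m-1)$.
\end{proof}

\subsection{The twisting class}
Fix a nef and big divisor $L$ on $X$.

\begin{lem}\label{lem:positive}
For every nonzero $\om\in H^0(\Omega^1_X)$ one has
$\int_X i\,\om\wedge\bar\om\wedge L^{n-1}>0$.
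\end{lem}
\begin{proof}
The class $\beta$ of the semipositive form $i\,\om\wedge\bar\om$ is nef. Write
$L\equiv H+D$, with $H$ an ample and $D$ an effective $\Q$-divisor. Then
$$\beta L^{n-1}-\beta H^{n-1}=\sum_{a+b=n-2}\beta\, D\,L^aH^b\ge0.$$
Moreover $\beta H^{n-1}>0$, because $H$ is represented by a K\"ahler form.
\end{proof}

So we may choose a basis $\om_1,\dots,\om_q$ of $H^0(\Omega_X^1)$ such that
$\int_X i\,\om_a\wedge\bar\om_b\wedge L^{n-1}=\delta_{ab}$. Let $\theta$ be the
class of $i\sum_a\om_a\wedge\bar\om_a$. By construction,
\begin{equation}\label{eq:theta}
\theta L^{n-1}=q.
\end{equation}

\begin{lem}\label{lem:P}
Let $B\subset X$ be a smooth irreducible curve and let $\Ga\subset B\times X$ be
the graph of the inclusion. There is a class
$P\in H^1(B,\Q)\otimes H^1(X,\Q)$ of type $(1,1)$ such that, for every $s\in\Q$,
the class $M=L-sP$ on $B\times X$ satisfies
$$M\Ga=LB-2s\,\theta B,\qquad M^{n+1}=-n(n+1)s^2\,\theta B.$$
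\end{lem}
\begin{proof}
The form $Q(v,w)=\int_Xv\wedge w\wedge L^{n-1}$ on $H^1(X)$ is defined over
$\Q$. It vanishes on $H^{1,0}$ and on $H^{0,1}$, and
$Q(\om_a,\bar\om_b)=-i\delta_{ab}$. Hence it is non degenerate, and the map
$v\otimes w\mapsto Q(v,\cdot)\,w$ is an isomorphism
$H^1(X)\otimes H^1(X)\to\End H^1(X)$ defined over $\Q$. This map sends
$$\tau=i\sum_a(\om_a\otimes\bar\om_a-\bar\om_a\otimes\om_a)$$
to the identity, so $\tau$ is rational. Let $P$ be obtained from $\tau$ by
restricting the first factor to $B$. Writing $\alpha_a=\om_a|_B$, we have
$$P=i\sum_a(\alpha_a\wedge\bar\om_a+\om_a\wedge\bar\alpha_a),$$
which is of type $(1,1)$.

On $\Ga$ the forms $\alpha_a$ and $\om_a$ agree, so $P\Ga=2\theta B$. Comparing
degrees on the two factors, we get $L^{n+1}=0$, $PL^n=0$ and $P^3=0$. Finally,
$\alpha_a\wedge\alpha_b=0$ because $B$ is a curve, and therefore
\begin{align*}
P^2L^{n-1}
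&=-2\sum_{a,b}\int_{B\times X}
 \alpha_a\wedge\bar\om_a\wedge\om_b\wedge\bar\alpha_b\wedge L^{n-1}\\
&=-2\sum_{a,b}\Big(\int_B i\,\alpha_a\wedge\bar\alpha_b\Big)
 \Big(\int_X i\,\om_b\wedge\bar\om_a\wedge L^{n-1}\Big)=-2\theta B.
\end{align*}
Thus $M^{n+1}=\binom{n+1}{2}s^2P^2L^{n-1}=-n(n+1)s^2\theta B$.
\end{proof}

\section{Seshadri constants and irregularity}

Both of our applications rest on the following inequality.

\begin{thm}\label{thm:main}
Let $L$ be a nef and big divisor on $X$, let $x\in X$ be any point and set
$\eps=\eps(L;x)$. Then:
\begin{enumerate}
\item every smooth irreducible curve $B\subset X$ through $x$ satisfies
$$\eps\,K_XB+(n+1)LB\ \ge\ \frac{n+1}{n}\,\eps^n\,\theta B;$$
\item $\displaystyle \eps\,K_XL^{n-1}+(n+1)L^n\ \ge\ \frac{n+1}{n}\,\eps^n\,q$.
\end{enumerate}
\end{thm}
\begin{proof}
Both statements are clear if $\eps=0$, so we assume $\eps>0$. Fix $B$, a
rational number $s$ and a real number $t$ with $0<t<\eps$. Let $\Ga$ and
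$M=L-sP$ be as in Lemma \ref{lem:P}, and let $f\colon B\times X\to B$ be the
projection. By the Lefschetz theorem on $(1,1)$-classes we may regard $M$ as a
$\Q$-divisor. For $k$ large and divisible, set
$$\MM_k=\OO_{B\times X}(K_X+kM),\qquad j=\lfloor tk\rfloor,$$
$$V_k=f_*\MM_k,\qquad
J_k=f_*\big(\MM_k\otimes\OO_{B\times X}/\mathcal I_\Ga^{\,j+1}\big).$$
The class $P$ restricts to zero on the fibres of both projections. So $\MM_k$
is numerically equivalent to $K_X+kL$ on every fibre of $f$, and it has degree
$0$ on every curve $B\times\{y\}$.
\medskip

\noindent{\bf Step 1:} {\em $\deg V_k=\frac{k^{n+1}}{(n+1)!}M^{n+1}+O(k^n)$.}

By Kawamata--Viehweg vanishing, $\MM_k$ has no higher cohomology on any fibre of
$f$. Hence $R^pf_*\MM_k=0$ for $p>0$, and $V_k$ is a vector bundle of rank
$O(k^n)$ whose formation commutes with base change. In particular
$\chi(B,V_k)=\chi(B\times X,\MM_k)$. The claim follows from Riemann--Roch on $B$
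and on $B\times X$.
\medskip

\noindent{\bf Step 2:} {\em
$\deg J_k=\frac{k^{n+1}}{(n+1)!}\big(t^{n+1}K_XB+(n+1)t^nM\Ga\big)+O(k^n)$.}

The conormal bundle of $\Ga$ is $\Omega^1_X|_B$. So $J_k$ is a vector bundle,
filtered with quotients $\Sym^p(\Omega_X^1|_B)\otimes\MM_k|_\Ga$ for
$0\le p\le j$. The bundle $\Sym^p(\Omega^1_X|_B)$ has rank $\binom{p+n-1}{n-1}$
and degree $\binom{p+n-1}{n}K_XB$. Summing over $p$ gives
$$\deg J_k=\binom{j+n}{n+1}K_XB+\binom{j+n}{n}(K_XB+kM\Ga),$$
and the claim follows because $j=tk+O(1)$.
\medskip

\noindent{\bf Step 3:} {\em $\deg V_k\le\deg J_k$ for $k$ large.}

Consider the restriction map $\rho\colon V_k\to J_k$. Its fibre at the point
$x\in B$ is the evaluation of $j$-jets at $x$, for a line bundle on $X$
numerically equivalent to $K_X+kL$. For $k$ large we have $k\eps>j+n$, so this
evaluation is surjective by Lemma \ref{lem:jets}. Thus the cokernel of $\rho$ is
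torsion. Denoting by $N$ the kernel of $\rho$, we obtain
$$\deg V_k\le\deg N+\deg J_k.$$

It remains to show that $\deg N\le0$. Let $r$ be the rank of $N$. Since $J_k$ is
torsion free, $N$ is a subbundle of $V_k$. Its fibre at $x$ is therefore an
$r$-dimensional space of sections of a line bundle on $X$. Choose points
$y_1,\dots,y_r\in X$ that impose independent conditions on this space.
Restriction to the curves $B\times\{y_a\}$ gives a map
$$N\longrightarrow\bigoplus_{a=1}^r\MM_k|_{B\times\{y_a\}}$$
of bundles of rank $r$, which is an isomorphism at $x$. Its determinant is
nonzero and its target has degree $0$. Hence $\deg N\le0$.
\medskip

\noindent{\bf Step 4:} {\em Conclusion.}

Letting $k\to\infty$ and then $t\to\eps$ in Steps 1--3, we get
$$M^{n+1}\le\eps^{n+1}K_XB+(n+1)\eps^nM\Ga.$$
By Lemma \ref{lem:P} this reads
$$\eps^{n+1}K_XB+(n+1)\eps^nLB\ \ge\ (n+1)(2s\eps^n-ns^2)\,\theta B.$$
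The inequality holds for every rational $s$, hence for every real $s$. Taking
$s=\eps^n/n$ and dividing by $\eps^n$ proves (1).

For $n=1$, statement (2) is (1) with $B=X$. For $n\ge2$, let $H$ be an ample
$\Q$-divisor. By Bertini's theorem, for $m$ large and divisible there is a
smooth irreducible curve through $x$ cut out by $n-1$ members of $|mH|$. So (1)
holds with $B$ replaced by $H^{n-1}$. Now let $H$ tend to $L$ and use
\eqref{eq:theta}.
\end{proof}

\begin{rem}\label{rem:sharp}
Equality holds in (2) for $\pp^n$ and for every curve. It also holds for every
polarized abelian variety with $\eps^n=L^n$. An example is an abelian surface of
Picard number $1$ with a polarization of type $(1,2)$, which has $L^2=4$ and
$\eps=2$ by \cite{St}. So for surfaces the coefficient $\frac32$ in (2) cannot
be increased.
\end{rem}

\section{The sectional genus}

\begin{thm}\label{thm:genus}
Let $L$ be a nef and big integral divisor on a surface $S$. Then:
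\begin{enumerate}
\item if $L^2=1$, then $K_SL\ge\frac32q-3$;
\item in every degree, $g(L)\ge\frac34q$.
\end{enumerate}
\end{thm}

Since $h^0(K_S+L)=p_g-q+g(L)$ by Riemann--Roch and Kawamata--Viehweg vanishing,
statement (2) can also be written as $h^0(K_S+L)\ge p_g-\frac14q$. The passage
from (1) to (2) uses the next lemma, which also shows that Fujita's conjecture
for surfaces is equivalent to its case of degree one.

\begin{lem}\label{lem:reduction}
Let $L$ be a nef and big integral divisor on $S$. There are a surface $S'$
birational to $S$ and a nef integral divisor $L'$ on $S'$ with $L'^2=1$ and
$g(L')=g(L)$.
\end{lem}
\begin{proof}
Assume $L^2\ge2$. Let $\mu\colon S_1\to S$ be the blow-up of a very general
point, with exceptional curve $E$. The divisor $L_1=\mu^*L-E$ is nef by
Corollary \ref{cor:EL}. It satisfies $L_1^2=L^2-1>0$ and $K_{S_1}L_1=K_SL+1$.
Hence it is big and $g(L_1)=g(L)$. We conclude by induction on $L^2$.
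\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:genus}]
Assume $L^2=1$ and let $x\in S$ be very general. By Corollary \ref{cor:EL} and
the bound $\eps(L;x)^2\le L^2$, we have $\eps(L;x)=1$. So Theorem
\ref{thm:main} gives
$$2g(L)=K_SL+3\ge\tfrac32q.$$
This proves (1), and (2) in degree one. The irregularity is a birational
invariant, so (2) follows in general from Lemma \ref{lem:reduction}.
\end{proof}

\begin{rem}
On the symmetric square of a curve $C$ of genus $q$, the divisor $L=p+C$ has
$L^2=1$ and $g(L)=q$. So the best coefficient in Theorem \ref{thm:genus}(2) lies
between $\frac34$ and $1$, and Fujita's conjecture says that it is $1$. By
Remark \ref{rem:sharp}, one cannot reach this value by improving the coefficient
in Theorem \ref{thm:main}.
\end{rem}

In higher dimension Theorem \ref{thm:main} gives the following.

\begin{cor}
Let $L$ be a nef and big integral divisor on $X$ with $L^n=1$. Then:
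\begin{enumerate}
\item $g(L)\ge\dfrac{n+1}{2n^n}\,q-\dfrac{n^2-1}{2}$;
\item if $\eps(L;x)=1$ for some $x\in X$, then $g(L)\ge\dfrac{n+1}{2n}\,q$.
\end{enumerate}
\end{cor}
\begin{proof}
Here $2g(L)=K_XL^{n-1}+n+1$. So if $\eps=\eps(L;x)>0$, Theorem \ref{thm:main}
gives
$$2g(L)\ge\frac{n+1}{n}\,\eps^{n-1}q-(n+1)\Big(\frac1\eps-1\Big).$$
For $\eps=1$ this is (2). The right hand side increases with $\eps$, and
$\eps\ge1/n$ at a very general point by \cite[Theorem 1]{EKL}. This gives (1).
\end{proof}

The hypothesis of (2) is conjectured to hold at a very general point of every
such $X$ (cf. \cite[\S 5.2]{La}).

\section{Surfaces without pencils of large genus}

We now apply Theorem \ref{thm:main} to the canonical divisor.

\begin{thm}\label{thm:K2}
Let $S$ be a minimal surface of general type with $q\ge3$ and no irrational
pencil of genus $>q/4$. Then
$$K_S^2\ \ge\ \frac{33}{16}\Big(q-\frac{24}{11}\Big)^2.$$
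\end{thm}

Products of two curves of the same large genus show that a hypothesis on pencils
is necessary. We first bound the gonality that appears in Proposition
\ref{prop:moving}. For this we use a theorem of Pirola \cite{Pi}: in a complex
abelian variety, an irreducible family of curves with hyperelliptic
normalization consists generically of translates of one curve.

\begin{lem}\label{lem:gonality}
Let $S$ be as in Theorem \ref{thm:K2} and let $\{C_t\}$ be an irreducible
two-dimensional family of irreducible curves on $S$ with $C_t^2>0$. Then the
normalization of a general $C_t$ has gonality at least $3$.
\end{lem}
\begin{proof}
The Albanese map $a\colon S\to A=\Alb(S)$ is generically finite onto its image,
since otherwise $S$ would have a pencil of genus $q$. So the curves $a(C_t)$
depend on two parameters. As $C_t$ is nef and big, Lemma \ref{lem:positive}
shows that no nonzero holomorphic $1$-form of $S$ pulls back to zero on the
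normalization of $C_t$. Hence the differences of points of $a(C_t)$ generate
$A$, and $a(C_t)$ has geometric genus at least $3$.

Suppose that the gonality is at most $2$. The gonality of a curve is at most
that of any curve dominating it, so $a(C_t)$ has hyperelliptic normalization. By
Pirola's theorem, there are a curve $D$ whose differences generate $A$ and an
irreducible subvariety $T\subset A$ of dimension at least $2$ such that
$D+T\subset a(S)$. Then $p+T=a(S)$ for every $p\in D$. So $a(S)$ is invariant
under the differences of points of $D$, and $a(S)=A$. This contradicts $q\ge3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:K2}]
Set $\kappa=\sqrt{K_S^2}$ and $\lambda=\sqrt{11/12}$. We must show that
\begin{equation}\label{eq:kappa}
\kappa\ \ge\ \frac32\lambda q-\frac3\lambda
=\frac{\sqrt{33}}4\Big(q-\frac{24}{11}\Big).
\end{equation}
Let $x\in S$ be very general and let $\eps=\eps(K_S;x)$.

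Assume first that $\eps\ge\lambda\kappa$. Theorem \ref{thm:main} gives
$\kappa^2\ge\frac32q\,\eps^2/(\eps+3)$. The right hand side increases with
$\eps$, so we may replace $\eps$ by $\lambda\kappa$. We get
$\lambda\kappa+3\ge\frac32\lambda^2q$, which is \eqref{eq:kappa}.

Assume now that $\eps<\lambda\kappa$. Then there is an irreducible curve $C$ of
multiplicity $m\ge1$ at $x$ with $K_SC<\lambda\kappa m$. By the index theorem,
$C^2<\frac{11}{12}m^2$. If $m\ge2$, then Proposition \ref{prop:moving} and Lemma
\ref{lem:gonality} give
$$C^2\ge m^2-m+3=\tfrac{11}{12}m^2+\tfrac1{12}(m-6)^2,$$
a contradiction.

So $m=1$ and $C^2=0$. As $C$ moves in a family that covers $S$, it is
numerically equivalent to the general fibre $F$ of a fibration over a curve of
genus $b$. By hypothesis $b\le q/4$. Since $q\le b+g(F)$, we obtain
$$\kappa>K_SC=2g(F)-2\ge\tfrac32q-2,$$
which implies \eqref{eq:kappa}.
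\end{proof}

\end{document}
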